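\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Localizing the Band Center with Arbitrarily Dilute Structural Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether structural defects alone can localize electrons in two dimensions is a long-standing question.
Simulations of a lattice with randomly placed forbidden sites have put the onset of full localization at a defect fraction $\lambda$ of about 10 percent.
Here we prove that at the Fermi level of that model, the band center, there is no threshold.
For every $0<\lambda<1$ and arbitrary nearest-neighbor hopping, the mean weight that an injected wave carries to distance $R$ or more is at most $4[\lambda(1-\lambda)\ln(2R+1)]^{-1/2}$, uniformly in the sample size and the particle lifetime.
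On the infinite square and honeycomb lattices the localization is strict.
Every zero-energy solution agrees in any finite region with one of finite support, and the transmission from any finite contact is exactly zero beyond a finite radius.
The proofs rest on a sum rule that identifies the wave with the screening cloud of a defect.
They do not decide the nature of the rest of the spectrum.
\end{abstract}

\maketitle

Anderson showed in 1958 that a random potential can stop a quantum particle from spreading \cite{anderson}, and scaling theory later predicted that in two dimensions (2D) any amount of such disorder is enough \cite{aalr}.
For on-site energies drawn uniformly from an interval of width $W$, a recent preprint proves pure point spectrum on the square lattice at every $W>0$ \cite{openai}.
That proof averages over the continuous distribution of the energies, and much less is known for discrete disorder.
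With two-valued potentials, localization has been proved near the spectral edge \cite{dingsmart,liliuzhang}, and, for high barriers of density one half, outside neighborhoods of finitely many energies \cite{li}.
On diluted lattices, eigenstates of finite support exist \cite{ke,chayes} and span every eigenspace \cite{veselic}, but this does not exclude current-carrying states at the same energy.
On diluted trees, absolutely continuous spectrum is absent slightly above the percolation threshold \cite{becker}.

Discrete defects are the natural description of the holes and contaminated regions seen in 2D amorphous materials \cite{tian}.
Cheng, Chen and Chen \cite{ccc} modeled them by forbidding a random fraction $\lambda$ of the sites, with the Fermi level at the band center.
From $30\times30$ lattices they concluded that localization is complete once $\lambda$ reaches about $0.1$, even at $W=0$, while smaller $\lambda$ leaves extended or mixed phases.
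The band center is the energy at which localization is most in doubt.
Sublattice symmetry removes the weak localization corrections there \cite{gade}, and simulations of graphene with vacancies have been read as evidence of critical delocalization \cite{ostrovsky,ferreira}.
Bhola \emph{et al.} \cite{bhola} reached the opposite conclusion, localization at every dilution, from a numerical study of maximum matchings.
Matchings describe generic hopping amplitudes, and miss the extra zero modes that interference creates when the hopping is uniform.
We know of no published proof of either view at small $\lambda$.

In this work, we prove that any positive density of forbidden sites localizes the band center.
We first bound the spread of a wave in a finite sample, with an explicit constant.
We then show that on the infinite lattice each site either lies in a zero mode of finite support or is a node of all zero-energy solutions.
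Finally we deduce that a finite contact is perfectly insulated.
The results include uniform hopping, and so cover the square and honeycomb lattices of Ref.~\cite{ccc}.
Complete proofs are in the supplementary information (SI) below.

We consider the one-particle Hamiltonian
\begin{equation*}
\hat H=\sum_{\langle xy\rangle}\left(V_{xy}\hat a_x^\dagger\hat a_y+\text{h.c.}\right)+\sum_x\epsilon_x\hat a_x^\dagger\hat a_x
\end{equation*}
on $\Z^2$, or on an $N\times N$ square $\Lambda$ with open boundaries.
The amplitudes are arbitrary fixed complex numbers with $|V_{xy}|\le V$.
They may vanish, so the honeycomb lattice is included as a brick wall.
Each site is independently forbidden ($n_x=0$) with probability $\lambda\in(0,1)$, and allowed ($n_x=1$) otherwise.
Forbidden sites have $\epsilon_x=E_m>0$, and allowed sites have $|\epsilon_x|\le W/2$.
With defects alone, meaning $W=0$ and $E_m=\infty$, the Hamiltonian is the hopping restricted to the set $\Omega$ of allowed sites. We call it $H_0$.

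Distances are taken in the maximum norm.
We write $B_r(x)=\{y:|y-x|\le r\}$, $B_r=B_r(0)$, and $\delta_x$ for the unit vector at $x$.
The symbols $\Prob_x$ and $\E_x$ denote probability and expectation given that $x$ is allowed.
For integers $R\ge1$ we set
\begin{equation}
b(R)=\frac{4}{\sqrt{\lambda(1-\lambda)\ln(2R+1)}}.
\label{b}
\end{equation}

To measure localization, we feed a site $x$ at energy $E$ and give the particle a decay rate $\gamma>0$.
The resulting wave and its normalized profile are
\begin{equation*}
\Psi_x=(\hat H-E-i\gamma)^{-1}\delta_x,\qquad
p_x(y)=\frac{|\Psi_x(y)|^2}{\|\Psi_x\|^2}.
\end{equation*}
In a conductor this profile spreads without bound as $N\to\infty$ and $\gamma\to0$.

\textbf{Theorem 1.}
\emph{For all $N$, $R$, $\gamma>0$ and $0<\lambda<1$, and all amplitudes,}
\begin{equation}
\frac1{N^2}\sum_{x\in\Lambda}\E_x\sum_{|y-x|\ge R}p_x(y)\le b(R)+\Delta,
\label{main}
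\end{equation}
\emph{where}
\begin{equation*}
\Delta=\frac1\gamma\left[\frac W2+|E|+\frac{4V}{E_m}\left(4V+|E|+2\gamma\right)\right].
\end{equation*}
\emph{In particular, $\Delta=0$ for $H_0$ at $E=0$.}

With defects alone, the band-center wave therefore keeps on average half of its weight within a distance $\exp\{64/[\lambda(1-\lambda)]\}$, however large the sample and however long the lifetime.
The bound survives weak Anderson disorder and finite barriers as long as $\Delta\ll1$, and the confining length does not grow as $W\to0$.

Ref.~\cite{ccc} identifies localization by the $N^{-2}$ scaling of the normalized participation ratio, $\mathrm{NPR}=[N^2\sum_yp_x(y)^2]^{-1}$.
By Markov's inequality, for a randomly chosen $x$, half of the weight lies on the $(2R-1)^2$ nearest sites with probability at least $1-2[b(R)+\Delta]$.
In that event the Cauchy--Schwarz inequality gives $\mathrm{NPR}\le16R^2/N^2$.
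The wave thus meets the same criterion at every $\lambda>0$.

The mechanism is screening.
Let $s_x=(-1)^{x_1+x_2}$, and give the site $y$ the sublattice charge
\begin{equation}
c(y)=s_y\langle y|H_0^2(H_0^2+\gamma^2)^{-1}|y\rangle,
\label{charge}
\end{equation}
with $c(y)=0$ on forbidden sites.
Forbidding an allowed site $x$ changes $c$ to $c'$, where exactly
\begin{equation}
c(y)-c'(y)=s_x\left[\delta_{xy}-p_x(y)\right]
\label{sumrule}
\end{equation}
and $p_x$ is the profile for $H_0$ at $E=0$.
A defect is thus a unit charge, and its screening cloud is the wave we wish to localize.
On the other hand, the total charge of a region never exceeds the number of bonds leaving it.
Random charges left unscreened up to the scale $R$ would produce a field whose mean square grows as $\ln R$, and this area law forbids such growth.

The comparison of random charge with perimeter is the argument of Imry and Ma \cite{imryma}.
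It was made rigorous by Aizenman and Wehr \cite{aw}, and was recently applied to the classical hard-core gas on the diluted square lattice \cite{hardcore}.
The logarithm is the one found in optimal matching \cite{akt}, and we extract it by integrating by parts in the disorder, as in Ref.~\cite{ss}.
Equation~(\ref{sumrule}) is the step that turns these ideas into a bound on a wavefunction.

On the infinite lattice more is true.
We call a finitely supported function $\phi$ on $\Omega$ a \emph{witness} for the allowed site $x$ if
\begin{equation*}
\text{(a) } H_0\phi=0,\ \phi(x)\ne0,\qquad\text{or}\qquad\text{(b) } H_0\phi=\delta_x.
\end{equation*}
In case (a), $x$ lies in a strictly localized zero mode.
In case (b), every solution of $H_0u=0$ vanishes at $x$, whatever its growth, because $u(x)=\langle\phi,H_0u\rangle$.
The two cases exclude each other, and are a linear-algebra counterpart of the matching classification used in Ref.~\cite{bhola}.
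On the clean lattices no site has a witness.
Let $\rho_x\le\infty$ be the least $r$ for which $B_r(x)$ contains the support of a witness for $x$.

\textbf{Theorem 2.}
\emph{For all $R$, $0<\lambda<1$ and all amplitudes,}
\begin{equation}
\frac1{|B_R|}\sum_{x\in B_R}\Prob_x(\rho_x>3R)\le2b(R).
\label{witness}
\end{equation}
\emph{If the amplitudes are periodic, then almost surely every allowed site has a witness.}

This settles the behavior of the local density of states.
Let $G=(H_0-i\gamma)^{-1}$.
At a site of type (a), $\gamma\im G(x,x)$ tends to a positive limit as $\gamma\to0$.
At a site of type (b),
\begin{equation*}
\frac{\im G(x,x)}{\gamma}=\sum_y|G(y,x)|^2=\|GH_0\phi\|^2\le\|\phi\|^2
\end{equation*}
for all $\gamma$, which is the Simon--Wolff localization condition \cite{sw} at $E=0$.
Hence $\im G(x,x)$ is of order $1/\gamma$ or of order $\gamma$, and nothing in between.
The clean lattices do fall in between, with $\ln(1/\gamma)$ for the square lattice and $\gamma\ln(1/\gamma)$ for the honeycomb lattice.

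We next turn to transport.
Let $S$ be a finite contact region, and let $S^+$ consist of $S$ and its neighbors.
A wave $u$ on $\Omega$ carries out of $S$ the net current
\begin{equation*}
I(u)=-2\im\sum_{x\in S\cap\Omega}\overline{u(x)}\,(H_0u)(x).
\end{equation*}

\textbf{Theorem 3.}
\emph{Let the amplitudes be periodic and $0<\lambda<1$.
For every finite $S$ there is a random radius $\rho=\rho(S)$ with}
\begin{equation*}
\Prob(\rho>R)\le C(\ln R)^{-1/2},\qquad R\ge2,
\end{equation*}
\emph{where $C$ depends only on $S$, $\lambda$ and the period, such that the following holds.
If $H_0u=0$ on $(\Omega\cap B_\rho)\setminus S$, then some $w$ supported in $B_\rho$ equals $u$ on $S^+$ and satisfies $H_0w=0$ everywhere outside $S$.
In particular, $I(u)=0$.}

A zero-energy scattering state satisfies the hypothesis whatever leads are attached to $S$ and outside $B_{\rho+1}$.
The Landauer transmission between the contact and the outer leads is therefore exactly zero.
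If $H_0u=0$ on all of $\Omega$, then $w$ is a zero mode, so any zero-energy solution agrees on any finite set with a strictly localized one.

The insulating radius diverges as $\lambda\to0$.
On the uniform square lattice, a defect-free diagonal staircase carries current at zero energy, which gives (SI.V)
\begin{equation}
\Prob\big(\rho(B_1)>R\big)\ge(1-\lambda)^{2R+3}.
\label{lower}
\end{equation}
A sample of side $N$ is thus likely to conduct while $\lambda\ll1/N$.
At $N=30$ this scale is a few percent, so a small sample shows an apparent threshold at the band center although the infinite lattice has none.

Strict localization does not make the broadened Kubo--Greenwood conductivity vanish.
Up to a constant factor, that quantity is
\begin{equation*}
\sigma(\gamma)=\gamma^2\sum_yy_1^2\,\E|G(y,0)|^2.
\end{equation*}
On the uniform square lattice, the sites $(0,0)$, $(1,0)$ and $(2,0)$ form an isolated cluster with probability $\lambda^8(1-\lambda)^3$.
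Its zero mode is $(1,0,-1)/\sqrt2$, so $\gamma|G((2,0),0)|\to1/2$ and
\begin{equation*}
\liminf_{\gamma\to0}\sigma(\gamma)\ge\lambda^8(1-\lambda)^3>0.
\end{equation*}
This holds even when all clusters are finite, and it is the quantum-metric contribution familiar from flat bands \cite{metric}.
A nonzero $\sigma$ at the band center, as found in Ref.~\cite{ferreira}, is therefore not by itself evidence of extended states.
The same effect may bear on the mismatch between localization and conductivity noted in Ref.~\cite{ccc}.

The results have clear limits.
They concern the band center, and do not give pure point spectrum in an interval or the spectrum-averaged participation ratio computed in Ref.~\cite{ccc}.
The tails we obtain are logarithmic, and the constants are far too large to serve as numerical estimates.
We do not treat leads as wide as the sample.
Sublattice symmetry is essential, so networks with odd rings are not covered.

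To conclude, we have proved that the critical density of forbidden sites at the band center of the square and honeycomb lattices is zero.
An injected wave is confined to a length that is independent of the sample size and the lifetime.
On the infinite lattice, every zero-energy solution is locally a mode of finite support, and no finite contact transmits current to large distances.
No Anderson disorder is needed for either statement.
Exponential tails for uniform hopping, and the extension to nonzero energies, remain open here.

\section*{Supplementary Information}

\subsection*{I. A capacity inequality}

Both Theorem 1 and Theorem 2 follow from one lemma.
For $Q\subset\Lambda$ we write $c(Q)=\sum_{y\in Q}c(y)$ and $p_x(Q)=\sum_{y\in Q}p_x(y)$, and we let $\partial Q$ be the set of lattice bonds joining $Q$ to $\Lambda\setminus Q$.

\textbf{Lemma.}
\emph{Let $\Lambda\subset\Z^2$ be finite, let $X\subset\Lambda$ be nonempty, and let $U$ be the set of sites of $\Lambda$ at distance less than $R$ from $X$.
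Suppose that real numbers $c(y)$, $y\in\Lambda$, depend on finitely many of the $n_x$, and have the following properties in every configuration.}

\emph{(i) Forbidding an allowed site $x\in\Lambda$ changes $c$ according to Eq.~(\ref{sumrule}), for some $p_x\ge0$ with $p_x(\Lambda)\le1$.}

\emph{(ii) If $Q\subset U$ and no allowed site of $Q$ has a neighbor in $\Lambda\setminus Q$, then $c(Q)=0$.}

\emph{Then}
\begin{equation}
\frac1{|X|}\sum_{x\in X}\E_x\Big[1-\sum_{|y-x|<R}p_x(y)\Big]\le\sqrt{\frac{|\Lambda|}{|X|}}\;b(R).
\label{lemma}
\end{equation}

\emph{Proof.}
We first prove the area law.
Take $Q\subset U$, and forbid one at a time the allowed sites of $Q$ that have a neighbor in $\Lambda\setminus Q$.
There are at most $|\partial Q|$ steps.
By (i), each step changes $c(Q)$ in modulus by $1-p_x(Q)\le1$.
By (ii), the final value is zero.
Hence $|c(Q)|\le|\partial Q|$ in every configuration.

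For any real $f$ on $\Lambda$ supported in $U$, decomposition into level sets now gives
\begin{align}
\sum_yc(y)f(y)&=\int_0^\infty\!\big[c(\{f>t\})-c(\{f<-t\})\big]dt\nonumber\\
&\le\sum_{\langle yy'\rangle\subset\Lambda}|f(y)-f(y')|.
\label{coarea}
\end{align}
Since this holds in every configuration, $f$ may depend on the defects.

To choose $f$, let $h_k=\sum_{j=0}^{k-1}(2j+1)^{-1}$, with $h_0=0$.
Put $K(r)=1-h_{|r|}/h_R$ for $|r|<R$, and $K(r)=0$ otherwise.
Then $K(0)=1$ and $0\le K\le1$.
There are $4(2j+1)$ bonds leaving $B_j$, and for $j<R$ the function $K$ drops by $1/[(2j+1)h_R]$ across each of them.
It is constant across all other bonds.
Since $h_R\ge\frac12\ln(2R+1)$,
\begin{equation}
\mathcal D:=\sum_{\langle rr'\rangle}[K(r)-K(r')]^2=\frac4{h_R}\le\frac8{\ln(2R+1)}.
\label{cap}
\end{equation}
With $v=\lambda(1-\lambda)$, set
\begin{equation*}
q_x=\frac{s_x(n_x-1+\lambda)}{v},\qquad f(y)=\sum_{x\in X}q_xK(y-x).
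\end{equation*}
The $q_x$ are independent, with mean zero and variance $1/v$, and $f$ is supported in $U$.

For any function $F$ of the configuration,
\begin{equation*}
\E[q_xF]=s_x\,\E\big[F|_{n_x=1}-F|_{n_x=0}\big].
\end{equation*}
By (i), this gives $\E[q_xc(y)]=\E_x[\delta_{xy}-p_x(y)]$.
The mean of the left side of Eq.~(\ref{coarea}) is therefore
\begin{equation*}
\sum_{x\in X}\E_x\Big[1-\sum_yp_x(y)K(y-x)\Big],
\end{equation*}
which is at least $|X|$ times the left side of Eq.~(\ref{lemma}).

On the right side of Eq.~(\ref{coarea}) there are at most $2|\Lambda|$ bonds, and independence gives
\begin{equation*}
\E\sum_{\langle yy'\rangle\subset\Lambda}[f(y)-f(y')]^2\le|X|\mathcal D/v.
\end{equation*}
By the Cauchy--Schwarz inequality, the mean of the right side is at most $(2|\Lambda||X|\mathcal D/v)^{1/2}$.
Equation~(\ref{cap}) says that $(2\mathcal D/v)^{1/2}\le b(R)$, and the lemma follows. \hfill$\square$

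\subsection*{II. Proof of Theorem 1}

Consider first $H_0$ at $E=0$, on the square $\Lambda$.
We check (i) and (ii) for the charge (\ref{charge}), which on allowed sites equals $s_y[1-\gamma\im G(y,y)]$.

Let $\Gamma$ be multiplication by $s_x$.
From $\Gamma H_0\Gamma=-H_0$ we get $\Gamma G\Gamma=-G^\dagger$, that is,
\begin{equation*}
G(x,y)=-s_xs_y\overline{G(y,x)}.
\end{equation*}
In particular $G(x,x)=ig$ is purely imaginary, and
\begin{equation*}
g=\gamma\langle x|(H_0^2+\gamma^2)^{-1}|x\rangle=\gamma\|G\delta_x\|^2>0.
\end{equation*}
Thus $p_x(y)=\gamma|G(y,x)|^2/g$.

Now forbid $x$.
For allowed $y\ne x$, the Schur complement formula gives the new Green function as
\begin{align*}
G'(y,y)&=G(y,y)-\frac{G(y,x)G(x,y)}{G(x,x)}\\
&=G(y,y)-is_xs_y\frac{|G(y,x)|^2}{g}.
\end{align*}
Hence $c(y)-c'(y)=-s_xp_x(y)$.
At $y=x$ we have $c'(x)=0$ and $p_x(x)=\gamma g$, so $c(x)-c'(x)=s_x[1-p_x(x)]$.
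At forbidden $y$ both sides of Eq.~(\ref{sumrule}) vanish.
This proves (i), with $p_x(\Lambda)=1$.

In the situation of (ii), $H_0$ on $Q\cap\Omega$ decouples from the rest.
Let $M$ be its block from the even to the odd sublattice.
Then
\begin{equation*}
c(Q)=\operatorname{Tr}\frac{M^\dagger M}{M^\dagger M+\gamma^2}-\operatorname{Tr}\frac{MM^\dagger}{MM^\dagger+\gamma^2}=0,
\end{equation*}
because $M^\dagger M$ and $MM^\dagger$ have the same nonzero eigenvalues.
The lemma with $X=\Lambda$ gives Eq.~(\ref{main}) with $\Delta=0$.

For general parameters, let $z=E+i\gamma$, and let $T$ be the hopping part of $\hat H$ on all of $\Lambda$, so that $\|T\|\le4V$.
Extend $\psi=G\delta_x$ by zero to the forbidden sites.
Let $\chi$ equal $T\psi/E_m$ on the forbidden sites and zero elsewhere, so that $\|\chi\|\le4V\|\psi\|/E_m$.
Direct substitution gives
\begin{equation*}
(\hat H-z)(\psi-\chi)=\delta_x+(\epsilon-E)\psi-(T-z)\chi,
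\end{equation*}
where $\epsilon$ is multiplication by $\epsilon_y$.
Apply $(\hat H-z)^{-1}$, whose norm is at most $1/\gamma$.
The result is
\begin{align*}
\|\Psi_x-\psi\|&\le\frac{W/2+|E|}{\gamma}\|\psi\|+\frac{4V+|E|+2\gamma}{\gamma}\|\chi\|\\
&\le\Delta\|\psi\|.
\end{align*}
The angle $\theta$ between the lines spanned by $\Psi_x$ and $\psi$ therefore satisfies $\sin\theta\le\Delta$.
The difference of the projections onto these lines has nonzero eigenvalues $\pm\sin\theta$ at most.
So the two normalized profiles give any set of sites weights that differ by at most $\Delta$, and Eq.~(\ref{main}) follows. \hfill$\square$

\subsection*{III. Proof of Theorem 2}

Here $H_0$ acts on the infinite lattice.
Take $\Lambda=B_{2R}$ and $X=B_R$, so that $U=B_{2R-1}$.
Let $Z$ be the space of functions supported in $\Omega\cap\Lambda$ that satisfy $H_0u=0$ on all of $\Omega$.
Let $P$ be the orthogonal projection onto $Z$, and define
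\begin{equation*}
c(y)=s_y\left[n_y-P(y,y)\right],\qquad y\in\Lambda.
\end{equation*}
This depends only on the sites of $B_{2R+1}$.

To check (i), fix an allowed $x\in\Lambda$.
Since $H_0$ exchanges the sublattices, $Z$ is the orthogonal sum of a part $Z_1$ on the sublattice of $x$ and a part $Z_2$ on the other sublattice.
Forbidding $x$ removes one unknown from the first problem and one equation from the second.
Thus $Z_1$ becomes $Z_1'=\{u\in Z_1:u(x)=0\}$.
The space $Z_2$ becomes the space $Z_2'$ of functions on the other sublattice, supported in $\Omega\cap\Lambda$, for which $H_0u$ is a multiple of $\delta_x$.

It follows that $Z_1'\ne Z_1$ exactly when $x$ has a witness of type (a) in $\Lambda$, and $Z_2'\ne Z_2$ exactly when it has one of type (b) in $\Lambda$.
These possibilities exclude each other, so there are three cases.

In case (a), $P-P'$ projects onto one unit vector $\psi$ on the sublattice of $x$.
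In case (b), $P'-P$ projects onto one unit vector $\psi$ on the other sublattice.
In both of these cases
\begin{equation*}
s_y\left[P(y,y)-P'(y,y)\right]=s_x|\psi(y)|^2,
\end{equation*}
so (i) holds with $p_x=|\psi|^2$.
If $x$ has no witness in $\Lambda$, then $P'=P$ and (i) holds with $p_x=0$.

To check (ii), note that all neighbors of a set $Q\subset U$ lie in $\Lambda$.
So $Q\cap\Omega$ is decoupled from the whole remaining lattice, and $P$ restricted to it projects onto $\ker M\oplus\ker M^\dagger$, with $M$ as in SI.II.
The even sites of $Q$ contribute $\operatorname{rank}M$ to $c(Q)$, and the odd sites contribute $-\operatorname{rank}M^\dagger$.
Hence $c(Q)=0$.

For $x\in X$ we have $\Lambda\subset B_{3R}(x)$.
If $\rho_x>3R$, then $p_x=0$ and the bracket in Eq.~(\ref{lemma}) equals one.
The bracket is never negative, and $|\Lambda|\le4|X|$, so Eq.~(\ref{witness}) follows.

If the amplitudes are periodic, $\Prob_x(\rho_x>r)$ depends only on the class of $x$ modulo the periods.
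For large $R$, each class fills a fraction of $B_R$ that is bounded below.
Therefore
\begin{equation}
\Prob_x(\rho_x>r)\le C'(\ln r)^{-1/2},\qquad r\ge2,
\label{tail}
\end{equation}
for every $x$, with $C'$ depending only on $\lambda$ and the period.
In particular, almost surely $\rho_x<\infty$ at every allowed site. \hfill$\square$

\subsection*{IV. Proof of Theorem 3}

For $F\subset S^+$, let $n^F$ be the configuration obtained from $n$ by forbidding all sites of $F$.
Let $\rho$ be the least $r$ such that $S^+\subset B_r$ and, for every $F\subset S^+$, each site of $S^+$ that is allowed in $n^F$ has a witness for $n^F$ supported in $B_r$.
The law of $n^F$ is that of $n$ conditioned on $F$ being forbidden, so it is bounded by $\lambda^{-|F|}\Prob$.
Equation~(\ref{tail}) and a union bound over the finitely many pairs $(F,x)$ give the stated tail for $\rho$.

Let $H_0u=0$ on $(\Omega\cap B_\rho)\setminus S$.
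The even and odd parts of $u$ satisfy this condition separately.
We treat the even part, since the odd part is handled in the same way.
Let $F_0$ be the set of odd sites of $S$.
List the allowed even sites of $S^+$ as $x_1,\dots,x_k$, and put $F_j=F_0\cup\{x_1,\dots,x_j\}$.

We construct functions $w_j$ on the even sites of $\Omega\cap B_\rho$ such that $H_0w_j=0$ outside $S$, and such that $u_j=u-w_j$ vanishes at $x_1,\dots,x_j$.
Start from $w_0=0$.
Suppose $w_j$ is given, and let $H_j$ be the Hamiltonian of the configuration $n^{F_j}$.
The function $u_j$ vanishes on the even sites that were removed, and the equations at the odd sites of $S$ are no longer imposed.
Hence $H_ju_j=0$ at every site of $B_\rho$ that is allowed in $n^{F_j}$.
Let $\phi$ be a witness for $x_{j+1}$ in that configuration, supported in $B_\rho$.

If $\phi$ is of type (b), then
\begin{equation*}
u_j(x_{j+1})=\langle H_j\phi,u_j\rangle=\langle\phi,H_ju_j\rangle=0,
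\end{equation*}
and we keep $w_{j+1}=w_j$.

If $\phi$ is of type (a), replace it by its even part, extended by zero to $x_1,\dots,x_j$.
Then $H_0\phi=0$ outside $S$, and we set
\begin{equation*}
w_{j+1}=w_j+\frac{u_j(x_{j+1})}{\phi(x_{j+1})}\,\phi.
\end{equation*}

After $k$ steps $w_k$ equals the even part of $u$ on $S^+$.
Adding the corresponding odd function gives $w$.
Since $w=u$ on $S^+$, we have $H_0w=H_0u$ on $S$, while $H_0w=0$ elsewhere.
Therefore $I(u)=-2\im\langle w,H_0w\rangle=0$, because $w$ has finite support and $H_0$ is Hermitian. \hfill$\square$

\subsection*{V. A current-carrying staircase}

On the square lattice with all amplitudes equal to $V$, define
\begin{equation*}
u(j,j)=(-1)^j,\qquad u(j+1,j)=i(-1)^j,\qquad j\ge0,
\end{equation*}
and let $u=0$ off this staircase.
Each site outside $B_1$ has either no neighbor on the staircase, or exactly two, with opposite values of $u$.

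The staircase has $2R+3$ sites in $B_{R+1}$.
Suppose they are all allowed, which has probability $(1-\lambda)^{2R+3}$.
Then the restriction of $u$ to $\Omega$ solves $H_0u=0$ on $(\Omega\cap B_R)\setminus B_1$.
For $S=B_1$, the only nonzero term of $I(u)$ comes from the origin, where $u=1$ and $H_0u=iV$.
So $I(u)=-2V\ne0$.
By Theorem 3 this forces $\rho(B_1)>R$, which proves Eq.~(\ref{lower}). \hfill$\square$

\end{document}
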